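\documentclass[a4paper,reqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[3]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\one}{\mathbf 1}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}

\title{\bfseries Large-Time Behavior and Formation of Vacuum for
One-Dimensional Heat-Conducting Gases with Degenerate Viscosity on
Unbounded Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The one-dimensional Navier--Stokes equations of a heat-conducting ideal gas
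are studied on the line and the half-line, with viscosity proportional to
$\rho^\alpha$ and heat conductivity proportional to $\theta^\beta$. For all
$0<\alpha\leq1$ and $\beta\geq0$, strong solutions with arbitrarily large
data are shown to exist globally, to keep their density and temperature
between positive constants, and to converge to equilibrium. Data in $H^1$
suffice when $\alpha\leq\frac12$. For larger $\alpha$ the initial density
gradient is also required to lie in $L^{1/(1-\alpha)}$. When $\beta>1$ this
exponent is proved to be optimal: below it, vacuum can form in finite time.
The main tool is an auxiliary elliptic equation with the thermal energy as
a drift, which controls the temperature without a lower bound for the
density or the viscosity.
\end{abstract}

\section{Introduction}

A viscous, heat-conducting gas moving in one space dimension obeys, in
Lagrangian mass coordinates,
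\begin{align}
 v_t&=u_x,\label{mass}\\
 u_t+p_x&=\Bigl(\frac{\mu u_x}{v}\Bigr)_x,\label{mom}\\
 c_v\theta_t+pu_x&=\Bigl(\frac{\kappa\theta_x}{v}\Bigr)_x
 +\frac{\mu u_x^2}{v}.\label{heat}
\end{align}
The unknowns are the specific volume $v=1/\rho$, the velocity $u$ and the
temperature $\theta$, and $x$ ranges over $\Omega=\mathbb R$ or
$\Omega=(0,\infty)$. The pressure, viscosity and heat conductivity are
\begin{equation}\label{laws}
 p=\frac{R\theta}{v},\qquad \mu=\widetilde\mu v^{-\alpha},\qquad
 \kappa=\widetilde\kappa\theta^\beta,\qquad 0<\alpha\leq1,\quad\beta\geq0,
\end{equation}
with positive constants $R,c_v,\widetilde\mu,\widetilde\kappa$. The
viscosity thus vanishes at vacuum. For $\alpha=1$ it is proportional to the
density, as in the viscous shallow-water equations \cite{BD}.

The solution is to approach $(1,0,1)$ at spatial infinity, and its initial
value $(v_0,u_0,\theta_0)$ satisfies
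\begin{equation}\label{init}
 (v_0-1,u_0,\theta_0-1)\in H^1(\Omega),\qquad
 \inf v_0>0,\qquad\inf\theta_0>0.
\end{equation}
On the half-line we take $u_0(0)=0$ and impose
\begin{equation}\label{bc}
 u(0,t)=\theta_x(0,t)=0.
\end{equation}

For constant coefficients, global large solutions go back to
Kazhikhov--Shelukhin \cite{KS} and Kazhikhov \cite{Ka}. On unbounded
domains, Jiang \cite{J99} obtained bounds for $v$ that are uniform in time,
and Li--Liang \cite{LiLiang} proved convergence to equilibrium. Kawohl
\cite{Kaw} allowed density-dependent viscosities with a positive lower
bound. Recently Li--Liu \cite{LL} established uniform bounds and
convergence for planar magnetohydrodynamics with
$\mu=\mu_1+\mu_2v^{-\alpha}$, $\mu_1>0$. In all these cases the primitive
$\int_1^v\mu(z)z^{-1}\dd z$ tends to infinity with $v$, so that a bound for
it excludes vacuum. Under \eqref{laws} the primitive is bounded above.

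Degenerate viscosities are well understood for barotropic flow. Building on
Kanel' \cite{Kan} and Bresch--Desjardins \cite{BD}, Mellet--Vasseur
\cite{MV} constructed global strong solutions for $\alpha<\frac12$. Haspot
\cite{Ha} reached $\frac12<\alpha\leq1$ for data with bounded effective
velocity. Larger exponents, under restrictions on the pressure, are treated
in \cite{CDNP,BH}. For weak solutions, Li--Li--Xin \cite{LLX} showed that
any vacuum disappears after a finite time.

Much less is available when heat is conducted. Jiang \cite{J98} solved
initial-boundary value problems in which the viscosity degenerates slowly.
Tan--Yang--Zhao--Zou \cite{TYZZ} solved the Cauchy problem for certain
$\alpha<\frac12$ under further conditions on $\kappa$. Li--Wang \cite{LW}
extended the uniform estimates of \cite{LL} to a degenerate viscosity whose
exponent is sufficiently small.

The local theory is standard and is recalled in Appendix~\ref{app}.

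\begin{lemma}\label{local}
Under \eqref{init}, problem \eqref{mass}--\eqref{bc} has a unique strong
solution on a maximal interval $[0,T_*)$. For each $T<T_*$, the functions
$v$ and $\theta$ are bounded away from zero on $\Omega\times[0,T]$, and
\begin{equation}\label{class}
 (v-1,u,\theta-1)\in C([0,T];H^1),\qquad
 u_t,\theta_t,u_{xx},\theta_{xx}\in L^2(\Omega\times(0,T)).
\end{equation}
If $T_*<\infty$, then
$\norm{(v-1,u,\theta-1)}_{H^1}+\norm{(v^{-1},\theta^{-1})}_{L^\infty}$
is unbounded on $[0,T_*)$.
\end{lemma}

Two questions have, to our knowledge, remained open for this system:
whether large solutions exist globally when $\alpha\geq\frac12$, and
whether they converge to equilibrium when $\alpha$ is not small. We answer
both in the whole range \eqref{laws}. Put
\[
 k_\alpha=\max\Bigl\{2,\frac1{1-\alpha}\Bigr\},\qquad k_1=\infty.
\]

\begin{theorem}\label{main}
Let $0<\alpha\leq1$ and $\beta\geq0$. Assume \eqref{init} and
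$v_{0x}\in L^{k_\alpha}(\Omega)$. Then $T_*=\infty$, and there are positive
constants $c,C$, depending on the coefficients and the data, such that
\begin{gather}
 c\leq v(x,t),\theta(x,t)\leq C\qquad(x\in\Omega,\ t\geq0),\label{m1}\\
 \sup_{t\geq0}\norm{(v-1,u,\theta-1)}_{H^1}^2
 +\int_0^\infty\norm{(v_x,u_x,\theta_x,u_{xx},\theta_{xx},u_t,\theta_t)}_{L^2}^2
 \dd t\leq C.\label{m2}
\end{gather}
Furthermore, for $2<r\leq\infty$,
\begin{equation}\label{m3}
 \lim_{t\to\infty}\bigl(\norm{(v-1,u,\theta-1)}_{L^r}
 +\norm{(v_x,u_x,\theta_x)}_{L^2}\bigr)=0.
\end{equation}
\end{theorem}

The condition on $v_{0x}$ is contained in \eqref{init} when
$\alpha\leq\frac12$, and it holds whenever $v_0$ is Lipschitz. The next
result shows that it is needed.

\begin{theorem}\label{vac}
Let $\frac12<\alpha\leq1$, $\beta>1$ and $2\leq k<k_\alpha$. There are data
satisfying \eqref{init}, with $v_{0x}\in L^k$, $u_0$ Lipschitz and
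$\theta_0\equiv1$, for which $T_*<\infty$ and
$\liminf_{t\to T_*}\inf_x\rho(x,t)=0$.
\end{theorem}

\begin{remark}
Theorem~\ref{main} carries the results of \cite{MV,Ha} over to
heat-conducting gases, and that of \cite{LiLiang} over to degenerate
viscosities. It includes the shallow-water viscosity with constant
conductivity, $(\alpha,\beta)=(1,0)$. Neither the data nor the exponents
are assumed small.
\end{remark}

\begin{remark}
For $\beta>1$, the two theorems show that within the range \eqref{laws}
all $H^1$ data generate global strong solutions if and only if
$\alpha\leq\frac12$. We do not prove Theorem~\ref{vac} for $\beta\leq1$.
Exponents $\alpha>1$ and magnetic fields are not treated here.
\end{remark}

We turn to the ideas of the proof, taking all constants in
\eqref{mass}--\eqref{laws} equal to one. The lower bounds for $v$ and
$\theta$ follow the arguments of \cite{LL}. The difficulty is the upper
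bound for $v$. With $q=v^{-1-\alpha}v_x$, the effective velocity $u-q$ of
\cite{Kan,BD} satisfies
\begin{equation}\label{eff0}
 (u-q)_t=\theta\rho^{1-\alpha}q-\rho\theta_x,
\end{equation}
and vacuum is excluded once $q$ is bounded in $L^{k_\alpha}$. Both terms on
the right are hard to estimate. A thin layer of gas surrounded by
near-vacuum can be very hot at a bounded cost in energy, and the entropy
controls $\theta_x$ only in a weighted $L^2$ norm.

The key idea comes from Li--Liu \cite{LL}. They multiply the balance law
for the relative energy $\eta$ by the solution of
$-(\psi_x/v)_x+\psi=\eta$. Heat conduction then produces a positive term of
higher order in $\theta$, while the flux $\psi_x/v$ is bounded by the
entropy alone. The resulting terms cubic in $u$ are absorbed by the
constant part $\mu_1$ of their viscosity, which is absent here. We
therefore discard the kinetic energy, and let a truncated thermal energy
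$g$ enter the elliptic equation as a drift:
\[
 -\Bigl(\frac{\psi_x}{v}\Bigr)_x=\Lambda(v+g)\frac{\psi_x}{v}.
\]
The flux is now an exponential weight, reminiscent of Alinhac's ghost
weight \cite{Al}. Viscous heating has a favorable sign, and conduction
dominates the work of the pressure when $\Lambda$ is large. This gives
\begin{equation}\label{key0}
 \int_0^{T_*}\!\!\int_{\{\theta>K\}}
 \bigl(\theta^{2+\beta}+v\theta^{1+\beta}\bigr)\dd x\dd t\leq C
\end{equation}
before any upper bound for $v$ is known; see Proposition~\ref{p:key}. The
flux of a second elliptic equation is then added to the velocity, and it
cancels $\rho\theta_x$ in \eqref{eff0}.

When $\alpha<1$, the factor $\rho^{1-\alpha}$ in \eqref{eff0} leaves room
to close an $L^{k_\alpha}$ estimate. When $\alpha=1$ there is none, and we
use a logarithmic interpolation in the spirit of Brezis--Gallou\"et
\cite{BG}. The second term in \eqref{key0} bounds the exponent in
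Gronwall's inequality by $C\sqrt{\log H}$, where $H$ measures $\sup|u|$.
The Gronwall factor is then smaller than any power of $H$, and this
suffices.

Section~\ref{s2} collects the basic estimates, and Section~\ref{s3} bounds
$v$ from above. Higher derivatives are estimated in Section~\ref{s4}, and
the two theorems are proved in Sections~\ref{s5} and~\ref{s6}.

\section{Basic estimates}\label{s2}

Extending $v,\theta$ evenly and $u$ oddly reduces the half-line problem to
the Cauchy problem, so we take $\Omega=\mathbb R$. We also take
$R=c_v=\widetilde\mu=\widetilde\kappa=1$, since other values change only
constant factors. Fix $T<T_*$. We write $\norm\cdot_k$ for the norm of
$L^k(\mathbb R)$, and $\int$ without limits for integration over
$x\in\mathbb R$. Set
\begin{gather*}
 a=\rho^{1+\alpha},\qquad\omega=\theta\rho^{1-\alpha},\qquad
 \Pi=au_x,\qquad\sigma=\Pi-p,\qquad d=\rho\theta^{\beta-2}\theta_x^2,\\
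 M(v)=\frac{1-v^{-\alpha}}\alpha,\qquad q=M(v)_x,\qquad
 D_\theta=\int d,\qquad D_u=\int au_x^2,\qquad D_v=\int\omega q^2.
\end{gather*}
The equations give
\begin{gather}
 u_t=\sigma_x,\qquad M(v)_t=\Pi,\qquad
 \theta_t=(\rho\theta^\beta\theta_x)_x+\sigma u_x,\label{sys}\\
 p_x=\rho\theta_x-\omega q,\qquad(\rho^s)_x=-s\rho^{s-\alpha}q,\qquad
 p^2/a=\theta\omega.\label{alg}
\end{gather}
Let $\Phi(z)=z-1-\log z$ and
$E_0=\int(\frac12u_0^2+\Phi(v_0)+\Phi(\theta_0))$.

No constant below depends on $T$. Up to the end of Section~\ref{s32}, and
unless stated otherwise, constants depend only on $\alpha$, $\beta$ and
upper bounds for
\begin{equation}\label{dep}
 E_0,\quad\norm{v_0^{-1}}_\infty,\quad\norm{\theta_0^{-1}}_\infty,\quad
 \norm{u_0}_\infty,\quad\norm{q_0}_2,\qquad\text{where }q_0=q(\cdot,0).
\end{equation}

\begin{lemma}\label{l:ent}
For $t\leq T$ and every interval $I$ of length one,
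\begin{gather}
 \int\Bigl(\frac{u^2}2+\Phi(v)+\Phi(\theta)\Bigr)
 +\int_0^t\!\!\int\Bigl(\frac{au_x^2}\theta+d\Bigr)\dd s=E_0,\label{ent}\\
 c\leq\int_Iv,\ \int_I\theta\leq C,\qquad
 \bigl|\{\theta<\tfrac12\}\bigr|+\int_{\{\theta>2\}}(1+v+\theta)\leq C.
 \label{cell}
\end{gather}
Moreover, there are a constant $K\geq2$ and a set $\B\subset[0,T]$ with
$|\B|\leq C$ such that
\begin{equation}\label{good}
 K^{-1}\leq\theta(\cdot,t)\leq K\qquad\text{for }t\notin\B.
\end{equation}
\end{lemma}

\begin{proof}
Multiply \eqref{mass}--\eqref{heat} by $1-\rho$, $u$ and $1-\theta^{-1}$,
add, and integrate. This gives \eqref{ent}. Jensen's inequality and the
growth of $\Phi$ give \eqref{cell}. The oscillation of
$\int_1^\theta z^{\beta/2-1}\dd z$ over $I$ is at most
$(D_\theta\int_Iv)^{1/2}$, and $\theta$ takes a value in $[c,C]$ on $I$.
Hence \eqref{good} holds with $\B=\{t:D_\theta(t)>\delta\}$ for a small
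$\delta>0$, and $|\B|\leq E_0/\delta$.
\end{proof}

The next proof adapts Section~3 of \cite{LL}.

\begin{lemma}\label{l:low}
We have $v\geq c$ and $\theta\geq c$ on $\mathbb R\times[0,T]$.
\end{lemma}

\begin{proof}
On $I=[y,y+1]$ let $Z=\exp(M(v)-\int_y^xu)$ and $\overline Z=\int_IZ$.
Since $M(v)\leq\log v$ and $|\int_y^xu|\leq C$, we have $Z\leq Cv$ and
$\overline Z\leq C$. By \eqref{ent}, $v\geq c$ on at least half of $I$, so
$\overline Z\geq c$. Thus $\ell=\log(Z/\overline Z)$ differs from $M(v)$ by
a bounded amount. From $(\log Z)_t=p+\sigma(y,t)$ we obtain
\[
 \ell_t=p-\frac1{\overline Z}\int_IZp\geq\rho\theta-C.
\]
If $L$ is large, $\ell<-L$ and $t\notin\B$, the right side is nonnegative
by \eqref{good}. It is at least $-C$ in every case. Hence
$\ell\geq\min\{\ell(x,0),-L\}-C|\B|$, which proves $v\geq c$.

Next, since $\alpha\leq1$,
\begin{equation}\label{work}
 \omega\leq C\theta,\qquad
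 -\sigma u_x\leq\frac{p^2}{4a}\leq C\theta^2.
\end{equation}
Let $\zeta=(\theta^{-1}-A)_+$ with $A=\max\{K,\norm{\theta_0^{-1}}_\infty\}$.
It vanishes for $t=0$ and for $t\notin\B$, and $|\{\zeta>0\}|\leq C$.
Multiply the temperature equation by $-\theta^{-2}\zeta^j$, $j\geq2$. The
conduction term has a favorable sign, so
\[
 \frac1{j+1}\ddt\int\zeta^{j+1}\leq C\int\zeta^j
 \leq C\one_\B\norm\zeta_{j+1}^j,
\]
with $C$ independent of $j$. Therefore $\norm\zeta_{j+1}\leq C|\B|$, and
we let $j\to\infty$.
\end{proof}

From now on we use $\rho\leq C$ and $\theta\geq c$ without comment.

\section{Uniform upper bound for the specific volume}\label{s3}

\subsection{Auxiliary estimates}\label{s31}

Let $\one_K$ be the indicator function of $\{\theta>K\}$. By \eqref{cell}
and \eqref{good},
\begin{equation}\label{hot}
 \int(1+v+\theta+u^2)\one_K\leq C\one_\B(t).
\end{equation}
Define
\[
 \chi(z)=\Bigl(1-\frac Kz\Bigr)_+,\qquad g=\int_0^\theta\chi(z)\dd z,\qquad
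 \K=\int_0^\theta z^\beta\chi(z)\dd z.
\]
Then $0\leq g\leq\theta\one_K$ and $0\leq\K\leq\theta^{1+\beta}\one_K$,
while $g\geq c\theta$ and $\K\geq c\theta^{1+\beta}$ where $\theta\geq2K$.
The temperature equation gives
\begin{equation}\label{geq}
 g_t=(\rho\K_x)_x+S,\qquad S=\chi(\theta)\sigma u_x-Kd\,\one_K.
\end{equation}
By \eqref{work}, the negative part of $S$ satisfies
\begin{equation}\label{Sminus}
 S_-\leq C_0(g\K+d+\one_K).
\end{equation}

\begin{proposition}\label{p:key}
We have
\begin{equation}\label{key}
 \int_0^T\!\!\int\bigl(\theta^{2+\beta}+v\theta^{1+\beta}\bigr)\one_K\dd t
 \leq C.
\end{equation}
\end{proposition}

\begin{proof}
Let $\Lambda=(C_0+1)^{1/2}$. For each $t$ and each $y\in\mathbb R$,
consider the elliptic problem
\[
 -\Bigl(\frac{\psi_x}v\Bigr)_x=\Lambda(v+g)\frac{\psi_x}v\quad(x>y),\qquad
 \frac{\psi_x}v\Big|_{x=y}=-1,\qquad\psi|_{x=\infty}=0.
\]
Its flux $W=-\psi_x/v$ and its solution are
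\[
 W(y,x)=\exp\Bigl(-\Lambda\int_y^x(v+g)\Bigr),\qquad
 \psi(y,x)=\int_x^\infty v(x')W(y,x')\dd x'.
\]
Since $W_x=-\Lambda(v+g)W$,
\begin{equation}\label{psi}
 0\leq\Lambda\psi\leq W,\qquad
 J_y:=\int_y^\infty gW\dd x=\frac1\Lambda-\psi(y,y).
\end{equation}
We have $W\leq e^{-c(x-y)}$ because $v\geq c$, and $W\geq c$ for
$x-y\leq1$ by \eqref{cell}. Hence
\begin{equation}\label{Wint}
 c\leq\int_{-\infty}^xW(y,x)\dd y\leq C,\qquad
 \int_{-\infty}^xW(y,x)|u(y)|\dd y\leq C.
\end{equation}
In particular, $J=\int J_y\dd y$ satisfies $0\leq J\leq C\int g\leq C$.

Differentiate the second expression for $J_y$ in \eqref{psi}, using
\eqref{mass} and \eqref{geq}:
\[
 \partial_tJ_y=-\int_y^\infty u_xW\dd x
 +\Lambda\int_y^\infty vW\Bigl(\bigl[u+\rho\K_x\bigr]_y^x+\int_y^xS\Bigr)\dd x.
\]
Integration by parts gives
\begin{align*}
 -\int_y^\infty u_xW\dd x&=-\Lambda\int_y^\infty(u-u(y))(v+g)W\dd x,\\
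 \Lambda\int_y^\infty W\K_x\dd x
 &=-\Lambda\K(y)+\Lambda^2\int_y^\infty(v+g)\K W\dd x.
\end{align*}
The terms containing $(u-u(y))vW$ cancel, and we arrive at
\begin{align*}
 \partial_tJ_y={}&\int_y^\infty\bigl\{\Lambda^2(v+g)\K W+\Lambda S\psi
 -\Lambda(u-u(y))gW\bigr\}\dd x\\
 &-\Lambda\K(y)-\Lambda\psi(y,y)\,(\rho\K_x)(y).
\end{align*}
By \eqref{psi} and \eqref{Sminus},
$\Lambda S\psi\geq-C_0(g\K+d+\one_K)W$. We integrate in $y$ and use
\eqref{Wint} and $\Lambda^2-C_0=1$ to find
\[
 J'\geq c\int(v+g)\K-C\int\bigl(d+\one_K+g|u|+g+\K+\rho|\K_x|\bigr).
\]
Here $\rho|\K_x|\leq Cd^{1/2}\theta^{1+\beta/2}\one_K$. By Young's
inequality, for every $\delta>0$,
\[
 g|u|+g+\K+\rho|\K_x|\leq\delta\theta^{2+\beta}\one_K
 +C_\delta\bigl(d+(1+u^2)\one_K\bigr).
\]
Taking $\delta$ small and recalling \eqref{hot}, we obtain
\[
 J'\geq c\int\bigl(\theta^{2+\beta}+v\theta^{1+\beta}\bigr)\one_K
 -C(D_\theta+\one_\B).
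\]
Integration over $(0,T)$ proves \eqref{key}.
\end{proof}

For $-1\leq\epsilon\leq1$, set
\[
 I_\epsilon(t)=\int\rho\theta^{\beta-1-\epsilon}\theta_x^2\one_K,\qquad
 \mathfrak d=d+au_x^2+\beta\frac{\rho\theta_x^2}\theta+\theta^2\one_K,\qquad
 \D(t)=\int\mathfrak d.
\]

\begin{lemma}\label{l:diss}
For $0<\epsilon\leq1$,
\begin{equation}\label{diss}
 \int_0^T\D\dd t\leq C,\qquad\int_0^TI_\epsilon\dd t\leq\frac C\epsilon.
\end{equation}
\end{lemma}

\begin{proof}
We have $\sigma u_x\geq\frac12au_x^2-C\theta^2$. Integrating \eqref{geq}
and using \eqref{key} therefore bounds $\int_0^T\!\int\chi(\theta)au_x^2$.
On $\{\theta\leq2K\}$ we use \eqref{ent} instead. Thus
$\int_0^TD_u\dd t\leq C$. Now multiply the temperature equation by
$(1-(K/\theta)^\epsilon)_+$, whose primitive lies between $0$ and
$\theta\one_K$. This gives
\[
 \epsilon K^\epsilon\int_0^TI_\epsilon\dd t
 \leq C+\int_0^T\!\!\int|\sigma u_x|\one_K\dd t\leq C.
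\]
If $\beta>0$, the choice $\epsilon=\min\{\beta,1\}$ and \eqref{ent} control
the remaining term $\beta\rho\theta_x^2/\theta$ of $\mathfrak d$.
\end{proof}

We now introduce the second elliptic equation,
\[
 -\varphi_{xx}+\varphi=G:=\int_1^\theta z^{-\beta}\dd z,\qquad F=-\varphi_x.
\]
With $\mathsf e(x)=e^{-|x|}$, its solution is $\varphi=\frac12\mathsf e*G$.

\begin{lemma}\label{l:F}
The flux $F$ satisfies
\begin{gather}
 \norm F_2+\norm F_\infty\leq C,\qquad|F_x|\leq C\theta,\qquad
 \int_0^T\norm{F_x}_2^2\dd t\leq C,\label{F1}\\
 F_t=\rho\theta_x+\mathcal R,\qquad
 |\mathcal R|\leq C(\mathfrak r+\mathfrak r^{1/2}),\label{F2}
\end{gather}
where $\mathfrak r=\mathsf e*\mathfrak d$ obeys
$\norm{\mathfrak r}_2+\norm{\mathfrak r}_\infty+\int v\mathfrak r\leq C\D$.
\end{lemma}

\begin{proof}
Since $|G|\leq C|\theta-1|$, the function $G\one_K$ is bounded in $L^1$ and
$G(1-\one_K)$ is bounded in $L^2$. Hence $F$ and $\varphi$ are bounded in
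$L^2\cap L^\infty$. The identity $F_x=G-\varphi$ gives $|F_x|\leq C\theta$
and $\norm{F_x}_2^2\leq C(1+\D)$. For $t\notin\B$, we use
$\mathsf e*v\leq C$, a consequence of \eqref{cell}, to get
\[
 |F_x|\leq\mathsf e*|G_x|\leq C\,\mathsf e*(vd)^{1/2}
 \leq C(\mathsf e*d)^{1/2}.
\]
Thus $\norm{F_x}_2^2\leq C(\one_\B+\D)$, and \eqref{F1} follows.

The temperature equation gives $G_t=(\rho\theta_x)_x+S_1$, with
$S_1=\beta\rho\theta_x^2/\theta+\theta^{-\beta}\sigma u_x$. Consequently
\[
 F_t=\rho\theta_x-\tfrac12\mathsf e*(\rho\theta_x)-\tfrac12\mathsf e'*S_1.
\]
Both $\rho|\theta_x|$ and $|pu_x|$ are at most $C\theta\mathfrak d^{1/2}$,
and $\theta\mathfrak d^{1/2}\leq\mathfrak d+K\mathfrak d^{1/2}$. This
proves \eqref{F2}. The bounds for $\mathfrak r$ follow from Young's
inequality and $\mathsf e*v\leq C$.
\end{proof}

\subsection{The effective velocity}\label{s32}

Let $\widetilde u=u+F$. By \eqref{sys}, \eqref{alg} and \eqref{F2},
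\begin{equation}\label{eff}
 \widetilde u_t=\Pi_x+\omega q+\mathcal R,\qquad q_t=\Pi_x.
\end{equation}
The temperature gradient has disappeared. We first derive an estimate of
Kanel'--Bresch--Desjardins type.

\begin{proposition}\label{p:BD}
We have $\sup_{t\leq T}\norm q_2^2+\int_0^TD_v\dd t\leq C$.
\end{proposition}

\begin{proof}
By \eqref{eff},
\[
 \ddt\int\Bigl(\frac{q^2}2-\widetilde uq\Bigr)+D_v
 =D_u+\int aF_xu_x-\int q\mathcal R.
\]
Since $\omega^{-1}\leq Cv$, Lemma~\ref{l:F} gives
\[
 \int|q\mathcal R|\leq C\D\norm q_2
 +CD_v^{1/2}\Bigl(\int v\mathfrak r\Bigr)^{1/2}
 \leq\tfrac12D_v+C\D(1+\norm q_2).
\]
Integrate in time, and use \eqref{diss}, \eqref{F1} and
$\norm{\widetilde u}_2\leq C$.
\end{proof}

By \eqref{alg}, $\norm{(\rho^{(1+\alpha)/2})_x}_2^2\leq CD_v$, and every
unit interval contains a point where $\rho\geq c$. So there is $\delta>0$
such that $v\leq C$ whenever $D_v\leq\delta$. Define
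\[
 \B_1=\B\cup\{t:D_v>\delta\}\cup\{t:D_u>1\},\qquad\text{so that }|\B_1|\leq C.
\]
For $t\notin\B_1$ we have $\omega\geq c$ and
$\norm u_\infty^2\leq2\norm u_2\norm{u_x}_2\leq C$. Choose a constant
$K_1\geq1$ for which
\[
 \xi:=(|\widetilde u|-K_1)_+
\]
vanishes at $t=0$ and for all $t\notin\B_1$. Since
$\norm{\widetilde u}_2\leq C$, we have $|\{\xi>0\}|\leq C$ at each time.

\begin{lemma}\label{l:q}
For $t\leq T$ and almost every $x$,
\begin{equation}\label{qpt}
 \bigl|q(x,t)-e^{-\int_0^t\omega}q_0(x)\bigr|
 \leq C+\xi(x,t)+\int_0^te^{-\int_s^t\omega}(\omega\xi)(x,s)\dd s,
\end{equation}
where the integrals in the exponents are taken in time at fixed $x$.
\end{lemma}

\begin{proof}
The function $h=\widetilde u-q$ solves
$h_t+\omega h=\omega\widetilde u+\mathcal R$. Moreover,
\[
 \int_s^t\omega\geq c\,|(s,t)\setminus\B_1|\geq c(t-s)-C,\qquad
 \norm{\mathcal R}_\infty\leq C(1+\D).
\]
In Duhamel's formula the contribution of $\mathcal R$ is therefore
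bounded. For the other terms, use $|\widetilde u|\leq K_1+\xi$ and
$\int_0^t\omega e^{-\int_s^t\omega}\dd s\leq1$.
\end{proof}

To estimate $\xi$ in $L^k$, put
\[
 \mathcal X=\int_{\B_1}\norm\omega_\infty\dd t,\qquad
 \mathcal Y_k=\int_{\B_1}\norm{a\theta^2}_{L^{k/2}(\{\xi>0\})}\dd t.
\]

\begin{lemma}\label{l:Lk}
Let $2\leq k<\infty$ and $q_0\in L^k$. For $t\leq T$ and every unit
interval $I$,
\[
 \norm\xi_k+\norm q_{L^k(I)}\leq Ce^{C\mathcal X}(1+k\mathcal Y_k)^{1/2}.
\]
Here $C$ also depends on an upper bound for $\norm{q_0}_k$, but not
otherwise on $k$.
\end{lemma}

\begin{proof}
Let $U=(1+\int\xi^k)^{1/k}$ and
$A(t)=\int_0^t\one_{\B_1}\norm\omega_\infty U\dd s$. On a set $E$ of
bounded measure, \eqref{qpt} gives
\begin{equation}\label{qE}
 \norm q_{L^k(E)}\leq C(U+A).
\end{equation}
Multiply the first equation in \eqref{eff} by
$\xi^{k-1}\operatorname{sgn}\widetilde u$. Since
$\Pi=a(\widetilde u_x-F_x)$ and
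$-\widetilde u_x(\widetilde u_x-F_x)\leq F_x^2/4$,
\[
 \frac1k\ddt\int\xi^k\leq\frac k4\int_{\{\xi>0\}}\xi^{k-2}aF_x^2
 +\int\xi^{k-1}(\omega|q|+|\mathcal R|).
\]
The right side vanishes for $t\notin\B_1$. By H\"older's inequality,
\eqref{F1} and \eqref{qE},
\[
 (U^2+A^2)'\leq C\one_{\B_1}\Bigl\{k\norm{a\theta^2}_{L^{k/2}(\{\xi>0\})}
 +(\norm\omega_\infty+1+\D)(U^2+A^2)\Bigr\}.
\]
Gronwall's inequality and \eqref{qE} complete the proof.
\end{proof}

The next lemma is used to bound $\mathcal X$ and $\mathcal Y_k$.

\begin{lemma}\label{l:sup}
For $0\leq\epsilon\leq\frac12$,
\begin{gather}
 \norm\theta_\infty^{1+\beta-\epsilon}\leq C(1+I_\epsilon),\qquad
 \norm{a\theta^{2-\epsilon}}_\infty\leq C(1+I_\epsilon+D_v),\label{sup1}\\
 \norm\theta_\infty\leq K+CI_0^{1/2}\Bigl(\int v\theta\one_K\Bigr)^{1/2}.
 \label{sup2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{hot},
$\int\theta^{(\beta-1-\epsilon)/2}|\theta_x|\one_K\leq CI_\epsilon^{1/2}$,
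which gives the first inequality. For the second, let
$f=a^{1/2}(\theta^{1-\epsilon/2}-K^{1-\epsilon/2})_+$. By \eqref{alg},
\begin{align*}
 \norm f_\infty\leq\int|f_x|
 &\leq C\int\bigl(\rho^{1/2}\theta^{-\epsilon/2}|\theta_x|
 +\rho^{(1-\alpha)/2}\theta|q|\bigr)\one_K\\
 &\leq C(I_\epsilon+D_v)^{1/2}\Bigl(\int\theta\one_K\Bigr)^{1/2},
\end{align*}
and the last factor is bounded. Finally, \eqref{sup2} follows from
$\norm\theta_\infty\leq K+\int|\theta_x|\one_K$ and the Cauchy--Schwarz
inequality.
\end{proof}

We also record an inequality at the level of first derivatives. Let
$\vartheta=(\theta-K)_+$ and $\mathcal C=\int\rho a|u_x|^3$.

\begin{lemma}\label{l:H1}
For a sufficiently large constant $L$, the function
$X=1+D_u+L\norm\vartheta_2^2$ satisfies
\begin{equation}\label{H1}
 X'+\norm{\Pi_x}_2^2+\norm{p_x}_2^2+I_{-1}\leq2\mathcal C+CD_v+C\D X.
\end{equation}
\end{lemma}

\begin{proof}
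Since $a_t=-(1+\alpha)\rho au_x$ and $u_t=\Pi_x-p_x$,
\[
 D_u'=-2\int\Pi_xu_t-(1+\alpha)\int\rho au_x^3
 \leq-\norm{\Pi_x}_2^2+\norm{p_x}_2^2+2\mathcal C.
\]
By \eqref{hot}, $\norm\vartheta_\infty^2\leq CI_{-1}$. Also
$\omega^2\leq C(\omega+\vartheta^2)$. Thus \eqref{alg} and
Proposition~\ref{p:BD} give $\norm{p_x}_2^2\leq C(D_\theta+D_v+I_{-1})$.
Testing the temperature equation with $\vartheta$, we find
\[
 \frac12\ddt\norm\vartheta_2^2+I_{-1}
 \leq C\norm\vartheta_\infty\Bigl(D_u+\int\theta^2\one_K\Bigr)
 \leq\frac12I_{-1}+C\D X.
\]
Indeed, the bracket is bounded both by $\D$ and by $CX$. Adding a large
multiple of this inequality to the first one proves \eqref{H1}.
\end{proof}

In Sections~\ref{s33} and~\ref{s34} we assume $v_{0x}\in L^{k_\alpha}$,
which is equivalent to $q_0\in L^{k_\alpha}$. Constants may now depend on
all the norms of the data in Theorem~\ref{main}.

\subsection{The case \texorpdfstring{$\alpha<1$}{alpha<1}}\label{s33}

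\begin{proposition}\label{p:sub}
If $0<\alpha<1$, then $v\leq C$ on $\mathbb R\times[0,T]$.
\end{proposition}

\begin{proof}
Let $k=k_\alpha$ and $\epsilon=1/(2k)$. Since
$(1+\alpha)\epsilon\leq1-\alpha$, Lemma~\ref{l:sup} gives
\[
 \omega\leq C\rho^{(1+\alpha)\epsilon}\theta
 =C(a\theta^{2-\epsilon})^\epsilon(\theta^{1-\epsilon})^{1-\epsilon}
 \leq C(1+I_\epsilon+D_v).
\]
Hence $\mathcal X\leq C$. As $|\{\xi>0\}|\leq C$, we also have
\[
 \norm{a\theta^2}_{L^{k/2}(\{\xi>0\})}
 \leq\norm{a\theta^{2-\epsilon}}_\infty
 \Bigl(\int_{\{\xi>0\}}\theta^{1/4}\Bigr)^{2/k}
 \leq C(1+I_\epsilon+D_v),
\]
so that $\mathcal Y_k\leq C$. By Lemma~\ref{l:Lk}, $q$ is bounded in
$L^k$ on unit intervals.

Now $(\rho^\alpha)_x=-\alpha q$ and $1-1/k\geq\alpha$. For $0\leq z\leq1$
it follows that $\rho(x+z,t)\leq C(\rho(x,t)+z)$. By \eqref{cell},
\[
 C\geq\int_0^1v(x+z,t)\dd z\geq c\log(1+v(x,t)).\qedhere
\]
\end{proof}

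\subsection{The case \texorpdfstring{$\alpha=1$}{alpha=1}}\label{s34}

\begin{proposition}\label{p:crit}
If $\alpha=1$, then $v\leq C$ on $\mathbb R\times[0,T]$.
\end{proposition}

\begin{proof}
Let $H=e^2+\sup_{t\leq T}\norm u_\infty$, which is finite by
\eqref{class}. From \eqref{qpt} we get $|\rho_x|=|q|\leq CH$. Therefore
\[
 C\geq\int_0^1\frac{\mathrm dz}{\rho(x,t)+CHz}
 \geq\frac{\log(1+v(x,t))}{CH},
\]
that is,
\begin{equation}\label{vH}
 v\leq e^{CH}.
\end{equation}
It remains to bound $H$.

Here $\Pi=\rho^2u_x$ and $v_x=v^2q$. An integration by parts gives
\[
 \mathcal C=-\int u\,(v\Pi|\Pi|)_x
 \leq H\bigl(2D_u^{1/2}\norm{\Pi_x}_2+\norm q_\infty D_u\bigr)
 \leq\tfrac14\norm{\Pi_x}_2^2+CH^2D_u.
\]
Insert this in \eqref{H1}. Since $D_u$, $D_v$ and $\D$ have bounded time
integrals, Gronwall's inequality yields
\begin{equation}\label{poly}
 \sup_{t\leq T}D_u+\int_0^TI_{-1}\dd t\leq CH^2.
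\end{equation}
We interpolate between \eqref{diss} and \eqref{poly}, with
$\epsilon=1/\log H$:
\[
 \int_0^TI_0\dd t\leq\Bigl(\int_0^TI_\epsilon\dd t\Bigr)^{\frac1{1+\epsilon}}
 \Bigl(\int_0^TI_{-1}\dd t\Bigr)^{\frac\epsilon{1+\epsilon}}\leq C\log H.
\]
Since $\omega=\theta$, inequality \eqref{sup2} and the second term of
\eqref{key} give $\mathcal X\leq C\sqrt{\log H}$. By \eqref{sup1},
$\mathcal Y_k\leq C\log H$ for every $k\geq2$. The norms $\norm{q_0}_k$
are bounded uniformly in $k\geq2$. Lemma~\ref{l:Lk} with $k=H$ now gives
\begin{equation}\label{xiH}
 \sup_{t\leq T}\norm\xi_H\leq C(H\log H)^{1/2}e^{C\sqrt{\log H}}
 \leq CH^{3/4}.
\end{equation}

On the other hand, \eqref{vH} and \eqref{poly} imply
$\norm{u_x}_2^2\leq e^{CH}$. At a suitable time, $|u|$ therefore stays
above $H-C$ on an interval of length $e^{-CH}$. It follows that
$\sup_t\norm\xi_H\geq e^{-C}(H-C)$. Comparison with \eqref{xiH} gives
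$H\leq C$.
\end{proof}

\section{Uniform estimates for higher derivatives}\label{s4}

\begin{proposition}\label{p:high}
Assume only \eqref{init}, and suppose that $v\leq V$ on
$\mathbb R\times[0,T]$. Then \eqref{m1} and \eqref{m2} hold on $[0,T]$,
with constants that depend on $V$ and the data but not on $T$.
\end{proposition}

\begin{proof}
Proposition~\ref{p:BD} bounds $v_x$ in $L^\infty_tL^2_x\cap L^2_{t,x}$.
Moreover,
\[
 \mathcal C\leq C\norm\Pi_\infty D_u\leq CD_u^{5/4}\norm{\Pi_x}_2^{1/2}
 \leq\tfrac14\norm{\Pi_x}_2^2+C\D X.
\]
By \eqref{H1} and Gronwall's inequality,
\[
 \sup_{t\leq T}\norm{u_x}_2^2
 +\int_0^T\bigl(\norm{\Pi_x}_2^2+\norm{p_x}_2^2+I_{-1}\bigr)\dd t\leq C.
\]
Consequently $u_x$ is bounded in $L^2_tL^\infty_x$, and $\theta_x$,
$u_t=\Pi_x-p_x$ and $u_{xx}=(\Pi_x-a_xu_x)/a$ are bounded in $L^2_{t,x}$.

Let $Y=\int\rho\theta^{2\beta}\theta_x^2$. By \eqref{hot},
$\norm\theta_\infty^{2\beta+2}\leq C(1+Y)$. Multiplying the temperature
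equation by $\theta^\beta\theta_t$, we obtain
\begin{align*}
 Y'+\int\theta^\beta\theta_t^2
 &\leq C\norm{u_x}_\infty Y+C\int\theta^\beta(u_x^4+\theta^2u_x^2)\\
 &\leq CY+C\bigl(\norm{u_x}_\infty^2+D_u\bigr)(1+Y).
\end{align*}
For $t\notin\B$ we have $Y\leq CD_\theta$. The right side is thus at most
\[
 C\bigl(\one_\B+\D+\norm{u_x}_\infty^2\bigr)(1+Y),
\]
and the first factor has a bounded time integral. Hence $Y\leq C$,
$\theta\leq C$, and $\theta_t$ is bounded in $L^2_{t,x}$.

Finally, $(\rho\theta^\beta\theta_x)_x=\theta_t-\sigma u_x$ is bounded in
$L^2_{t,x}$. So $\theta_x$ is bounded in $L^2_tL^\infty_x$, and expanding
the derivative bounds $\theta_{xx}$ in $L^2_{t,x}$. The $L^2$ bounds for
$v-1$, $u$ and $\theta-1$ follow from \eqref{ent}.
\end{proof}

\section{Large-time behavior and proof of the main theorem}\label{s5}

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{p:sub}, \ref{p:crit} and~\ref{p:high}, the bounds
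\eqref{m1} and \eqref{m2} hold on $[0,T]$ uniformly in $T<T_*$.
Lemma~\ref{local} then gives $T_*=\infty$, and we may let $T\to\infty$.

Let $N(t)=\norm{(v_x,u_x,\theta_x)}_2^2$. Then
\[
 N'=2\int(v_xu_{xx}-u_tu_{xx}-\theta_t\theta_{xx}).
\]
By \eqref{m2}, both $N$ and $N'$ are integrable on $(0,\infty)$, so
$N(t)\to0$. The inequality
$\norm f_r\leq C\norm f_2^{1/2+1/r}\norm{f_x}_2^{1/2-1/r}$ gives the rest
of \eqref{m3}.
\end{proof}

\section{Formation of vacuum}\label{s6}

We start from a density with a narrow cusp and pull the gas apart on its
two sides. The cusp transmits almost no tension, so the two sides keep
separating. The gas near the cusp, however, can fill only a small volume.

\begin{proof}[Proof of Theorem~\ref{vac}]
Fix $s$ with $1-1/k<s<\alpha$, and let $\overline u(x)=\min\{1,(2-x)_+\}$.
For $0<\varepsilon<\frac14$, take $\theta_0=1$, $v_0$ even and $u_0$ odd,
with
\[
 v_0^{-\alpha}=\min\{1,\varepsilon+x^s\},\qquad
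 u_0=\min\{x/\varepsilon,\overline u(x)\}\qquad(x\geq0).
\]
These data satisfy \eqref{init}, and $v_{0x}\in L^k$. Since
$\frac12<s<\alpha$, the quantities \eqref{dep} are bounded uniformly in
$\varepsilon$. The same is then true of the constants used below. By
uniqueness $u$ is odd, so the solution also solves the half-line problem.

Suppose that $T_*>\tau$ for some $\tau\in(0,1)$. Since $\beta>1$,
\eqref{sup1} and \eqref{diss} bound $\norm\theta_\infty$ in $L^m(0,\tau)$
for some $m>2$. Hence, with $b=1-2/m>0$,
\begin{equation}\label{short}
 \int_0^\tau\norm\theta_\infty^2\dd t\leq C\tau^b.
\end{equation}

\emph{Step 1: the velocity stays close to $\overline u$.}
Since $M(v)_t\geq\sigma$ and $M\leq1/\alpha$,
\[
 \int_0^t\sigma(0,t')\dd t'\leq\frac1\alpha-M(v_0(0))=\frac\varepsilon\alpha.
\]
On $x\geq0$ let $w=\overline u-u$, so that $w(0,t)=1$. For even $j\geq4$,
\[
 \frac1j\ddt\int_0^\infty w^j\dd x
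 =\sigma(0,t)+(j-1)\int_0^\infty w^{j-2}w_x\sigma\dd x,
\]
and
\[
 w_x\sigma=-aw_x^2+w_x(a\overline u_x-p)
 \leq\frac{(a\overline u_x-p)^2}{4a}\leq C\theta^2.
\]
Let $\mathcal E_j=\sup_{t\leq\tau}\int_0^\infty w^j\dd x$. The initial
integral is at most $\varepsilon$, so \eqref{short} gives
$\mathcal E_j\leq C_j(\varepsilon+\tau^b\mathcal E_{j-2})$. As
$\mathcal E_2\leq C$, induction yields
\begin{equation}\label{Ej}
 \mathcal E_j\leq C_j\bigl(\varepsilon+\tau^{b(j/2-1)}\bigr).
\end{equation}
Set $L=2/(1-s/\alpha)$, and fix an even $j$ with $1-1/j>s$ and
$b(j/2-1)>L$.

\emph{Step 2: the volume near the cusp is small.}
By \eqref{short}, $\int_0^\tau\norm\omega_\infty\dd t\leq C$. By
\eqref{Ej}, $\xi\leq|u|+C$ is bounded in $L^j(0,1)$. Lemma~\ref{l:q}
therefore shows that $q-e^{-\int_0^t\omega}q_0$ is bounded in $L^j(0,1)$.
On $(0,\frac12)$ we have $-\alpha q_0=sx^{s-1}$, and so
\[
 \rho^\alpha(x,\tau)=\rho^\alpha(0,\tau)-\alpha\int_0^xq
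 \geq cx^s-Cx^{1-1/j}.
\]
There is thus $r_0\in(0,\frac12)$, independent of $\varepsilon$ and
$\tau$, such that
\begin{equation}\label{cap}
 \int_0^rv(x,\tau)\dd x\leq Cr^{1-s/\alpha}\qquad(0<r\leq r_0).
\end{equation}

\emph{Step 3: contradiction.}
Take $r=\tau^L$ and $\varepsilon\leq\tau^{b(j/2-1)}$. If $\tau$ is small,
then $r\leq r_0$, and \eqref{Ej} gives, for $t\leq\tau$,
\[
 \frac1r\int_0^r|w|\dd x\leq(\mathcal E_j/r)^{1/j}\leq\frac12.
\]
Since $\partial_t\int_0^xv=u(x,t)$ and $\overline u=1$ on $[0,r]$,
\[
 \int_0^rv(x,\tau)\dd x\geq\frac1r\int_0^r\!\!\int_0^xv(x',\tau)\dd x'\dd x
 \geq\int_0^\tau\frac1r\int_0^ru\dd x\dd t\geq\frac\tau2.
\]
By \eqref{cap}, the left side is at most $C\tau^2$. This is impossible for
small $\tau$. Hence $T_*\leq\tau$ when first $\tau$ and then $\varepsilon$
are chosen small.

If $v$ were bounded on $[0,T_*)$, Proposition~\ref{p:high} would
contradict the last statement of Lemma~\ref{local}. Thus
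$\liminf_{t\to T_*}\inf_x\rho=0$.
\end{proof}

\appendix
\section{Local existence and justification of the energy estimates}\label{app}

Lemma~\ref{local} is proved by the Galerkin construction in
\cite[Appendix~A]{LL}. That construction uses only that the transport
coefficients are smooth and positive while $v$ and $\theta$ stay in a
compact subset of $(0,\infty)$, which is true for \eqref{laws}. We recall
the underlying estimate. On such a range, $Z=(u,\theta-1)$ solves
\[
 Z_t=A(v,\theta)Z_{xx}+f,\qquad|f|\leq C(|v_x|+|Z_x|)(1+|Z_x|),
\]
with $A$ diagonal and uniformly positive. Test with $Z-Z_{xx}$, and use
$v_t=u_x$ and $\norm{Z_x}_\infty^2\leq2\norm{Z_x}_2\norm{Z_{xx}}_2$. For
$\mathcal N=1+\norm{(v-1,Z)}_{H^1}^2$ this gives
\[
 \mathcal N'+c\norm{Z_{xx}}_2^2\leq C\mathcal N^3.
\]
The existence time therefore depends only on $\mathcal N(0)$ and the lower
bounds for $v_0$ and $\theta_0$, which gives the continuation criterion.
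The same test applied to a difference of solutions gives uniqueness.

All our computations are valid in the class \eqref{class}. On $[0,T]$ the
fluxes $\Pi$, $\sigma+1$, $\rho\theta^\beta\theta_x$ and $\rho\K_x$ belong
to $L^2_tH^1_x$, so their traces at a fixed point are defined. The
functions $q$ and $\widetilde u$ belong to $H^1_tL^2_x$, and are thus
absolutely continuous in time for almost every $x$. The truncations are
covered by the chain rule for Lipschitz functions. The set $\{\theta>K\}$
stays in a bounded interval and $W$ decays exponentially, which justifies
the differentiations and the use of Fubini's theorem in
Proposition~\ref{p:key}. The identities for $D_u'$, $Y'$ and $N'$ follow
by mollification in time, because $a_t$ and $\rho_t$ belong to
$L^2_tL^\infty_x$.

\end{document}
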